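\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\kar}{char}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\s}{\sigma}
\newcommand{\qf}[1]{\langle #1\rangle}

\title[The Pfister Factor Theorem]{A short proof of the Pfister Factor Theorem in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid over every field, of the theorem of Becher and of Becher and Dolphin that a totally decomposable quadratic pair on a split algebra is adjoint to a Pfister form. One quaternion factor is removed at a time, by passing to a quadratic subfield chosen to suit a given isotropic vector. In characteristic two we also obtain the known refinement of the theorem from an explicit isometry.

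\medskip\noindent
\emph{Mathematics Subject Classification (MSC 2020):} 11E04, 11E39, 11E81, 16K20, 16W10.
\end{abstract}

\maketitle

\section{Introduction}

A nonsingular quadratic form is determined up to a scalar by the quadratic pair that it induces on the endomorphism algebra of its underlying space (see \cite[\S5]{KMRT}). In characteristic different from two this pair amounts to an orthogonal involution. The quadratic pair of a Pfister form is totally decomposable: it is the product of a quaternion algebra with quadratic pair and some quaternion algebras with involution. The Pfister Factor Theorem is the converse statement. Its difficulty is that the quaternion factors of a split algebra need not be split, so that a decomposition of the algebra does not directly factor the form.

In characteristic different from two the theorem was conjectured by Shapiro, who proved it for up to five factors (see \cite{Shapiro77} and \cite[Chap.~9]{Shapiro00}). Becher proved it in \cite{Becher}, using the excellence of function fields of conics and an exact sequence for their Witt groups. Becher and Dolphin settled the case of characteristic two in \cite{BD}. Their method is specific to that case. It rests on the isotropy theorem for the Pfister invariant of an orthogonal involution from \cite{Dolphin}, and on a result from \cite{HL} about forms that become hyperbolic over the function field of a bilinear Pfister form. They left a characteristic free proof to future work.

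In this article we give such a proof (see Theorem~\ref{thm:main}), and it uses none of these tools. By the classical characterisation of Pfister forms, it suffices to show that the form is hyperbolic whenever it is isotropic. We fix an isotropic vector and a nonsplit quaternion factor. The vector defines a linear form on the $3$-dimensional space of symmetric elements of that factor, and the kernel contains a quadratic field $L$. The given form is then the transfer of an \emph{isotropic} form over $L$ with one quaternion factor fewer, and induction applies. Apart from the characterisation of Pfister forms, we need only linear algebra and the basic dictionary between forms and algebras.

In characteristic two it is further shown in \cite[(7.1) and (7.2)]{BD} that the Pfister form obtained over a splitting field is the product of a binary form and a bilinear Pfister form defined over the base field. We recover this by writing down an isometry (see Proposition~\ref{prop:two}). This gives a second proof of the theorem in characteristic two, which does not even use the characterisation of Pfister forms.

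Several ingredients are taken from earlier work. The strategy of deducing hyperbolicity from isotropy was used for four factors by Bayer-Fluckiger, Parimala and Qu\'eguiner-Mathieu in \cite{BPQ}. Lifting a form to a field of symmetric endomorphisms is a standard use of Scharlau's transfer (see \cite[\S4]{KMRT}). Our choice of $L$ is related to the familiar fact that a skew-hermitian form over a quaternion division algebra which represents a pure quaternion $z\neq 0$ becomes isotropic over the field generated by $z$ (compare \cite[Chap.~10, \S3]{Scharlau}). The commutative algebra in Section~\ref{sec:two} and its bilinear form were studied by Mahmoudi and Nokhodkar in \cite{MN}. What we believe to be new is the induction through Proposition~\ref{prop:transfer} and the isometry \eqref{eq:isometry}.

\section{Quadratic forms and Pfister forms}

Our terminology for forms follows \cite{EKM}. The letter $F$ denotes an arbitrary field, and all vector spaces have finite dimension.

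A quadratic form $\rho=(V,q)$ over $F$ has the \emph{polar form} $b(u,w)=q(u+w)-q(u)-q(w)$, and it is \emph{nonsingular} if $b$ is nondegenerate. It is \emph{isotropic} if $q$ vanishes at a nonzero vector, and \emph{hyperbolic} if it is nonsingular and $q$ vanishes on a subspace of dimension $\frac12\dim_F V$. The forms isometric to $(V,cq)$ with $c\in F^\times$ are called \emph{similar} to $\rho$. Given a symmetric bilinear form $\varphi=(U,\beta)$, the product $\varphi\otimes\rho$ is the quadratic form on $U\otimes_FV$ that has polar form $\beta\otimes b$ and takes the value $\beta(u,u)q(w)$ at $u\otimes w$.

The forms $\qf{1,a_1}\otimes\cdots\otimes\qf{1,a_m}$ with $m\geqslant0$ and $a_1,\dots,a_m\in F^\times$ are the \emph{$m$-fold bilinear Pfister forms}. Multiplying such a form by a nonsingular binary quadratic form that represents $1$ gives an \emph{$(m+1)$-fold Pfister form}. In particular, every nonsingular binary quadratic form is similar to a $1$-fold Pfister form. The following is the classical characterisation mentioned in the introduction.

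\begin{prop}\label{prop:pfister}
A nonsingular quadratic form $\rho$ over $F$ of dimension $2^n$ with $n\geqslant1$ is similar to a Pfister form if and only if $\rho_K$ is anisotropic or hyperbolic for every field extension $K/F$.
\end{prop}
\begin{proof}
See \cite[(9.10) and (23.4)]{EKM}.
\end{proof}

Let $L/F$ be a finite field extension and $s:L\to F$ a nonzero $F$-linear map. The \emph{transfer} of a nonsingular quadratic form $\rho'=(V,q')$ over $L$ is the nonsingular form $s_*\rho'=(V,s\circ q')$ over $F$. If $\rho'$ is hyperbolic then so is $s_*\rho'$, because $s\circ q'$ vanishes on any subspace on which $q'$ vanishes.

\section{Algebras with involution and quadratic pairs}

We collect the definitions and basic facts that we need from \cite{KMRT}. An \emph{$F$-algebra with involution} $(A,\s)$ consists of a central simple $F$-algebra and an $F$-linear involution on it. We write $\Sym(A,\s)$ for the space of elements fixed by $\s$, and $\Trd$ and $\Nrd$ for the reduced trace and norm. By \cite[(2.6)]{KMRT}, a quaternion algebra with involution $(Q,\tau)$ satisfies
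\begin{equation}\label{eq:three}
\dim_F\Sym(Q,\tau)=3\quad\text{if $\tau$ is orthogonal or $\kar(F)=2$.}
\end{equation}
In the remaining case $\tau$ is the canonical involution and $\Sym(Q,\tau)=F$.

A nondegenerate symmetric bilinear form $\varphi=(V,b)$ has an \emph{adjoint involution} $\s$ on $\End_F(V)$, defined by $b(u,aw)=b(\s(a)u,w)$. We put $\Ad(\varphi)=(\End_F(V),\s)$. A split algebra with involution is of this form if the involution is orthogonal or $\kar(F)=2$ (see \cite[(2.1)]{KMRT}).

An \emph{$F$-algebra with quadratic pair} $(A,\s,f)$ is an $F$-algebra with involution together with a \emph{semi-trace}, that is, a linear map $f:\Sym(A,\s)\to F$ with $f(a+\s(a))=\Trd(a)$ for all $a\in A$. Here $\s$ is required to be orthogonal if $\kar(F)\neq2$, in which case $f$ is unique, and symplectic otherwise. By \cite[(5.7)]{KMRT}, the semi-traces are exactly the maps $x\mapsto\Trd(\ell x)$ where $\ell\in A$ and $\ell+\s(\ell)=1$. We say that this semi-trace is \emph{given by $\ell$}.

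Let $\rho=(V,q)$ be a nonsingular quadratic form with polar form $b$, and let $\s$ be the involution adjoint to $b$. For $w\in V$ let $\theta_w$ be the endomorphism $u\mapsto b(w,u)w$. By \cite[(5.11)]{KMRT}, exactly one semi-trace $f_q$ satisfies $f_q(\theta_w)=q(w)$ for all $w\in V$, and setting $\Ad(\rho)=(\End_F(V),\s,f_q)$ gives a bijection between similarity classes of nonsingular quadratic forms and isomorphism classes of split algebras with quadratic pair.

\begin{lemma}\label{lem:ell}
Let $b$ be a nondegenerate symmetric bilinear form on $V$ with adjoint involution $\s$, and let $\ell\in\End_F(V)$ satisfy $\ell+\s(\ell)=1$. Then
\begin{equation}\label{eq:ell}
q(w)=b(w,\ell w)\qquad(w\in V)
\end{equation}
defines the unique quadratic form with polar form $b$ for which $f_q$ is given by $\ell$.
\end{lemma}
\begin{proof}
The polar form of \eqref{eq:ell} is $b(u,\ell w)+b(w,\ell u)=b(u,(\ell+\s(\ell))w)=b(u,w)$. The endomorphism $\ell\theta_w$ sends $u$ to $b(w,u)\ell w$, so its trace is $b(w,\ell w)$. Hence, for any quadratic form $q$ with polar form $b$, the semi-trace $f_q$ is given by $\ell$ if and only if \eqref{eq:ell} holds.
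\end{proof}

Let $(C,\gamma,g)$ be an $F$-algebra with quadratic pair, with $g$ given by $\ell\in C$. Let $(B,\tau)$ be an $F$-algebra with involution, where $\tau$ is orthogonal if $\kar(F)\neq2$. The \emph{tensor product} $(B,\tau)\otimes(C,\gamma,g)$ is $(B\otimes_FC,\tau\otimes\gamma)$ with the semi-trace given by $1\otimes\ell$. This semi-trace takes the value $\Trd(x)g(y)$ at $x\otimes y$ for symmetric $x$ and $y$, and that property determines it (see \cite[(5.18)]{KMRT}). The description by $1\otimes \ell$ shows that the product is associative and commutes with scalar extension. By \cite[(5.19)]{KMRT} we have
\begin{equation}\label{eq:product}
\Ad(\varphi)\otimes\Ad(\rho)\simeq\Ad(\varphi\otimes\rho)
\end{equation}
for a nondegenerate symmetric bilinear form $\varphi$ and a nonsingular quadratic form $\rho$.

As in \cite{BD}, an algebra with quadratic pair is called \emph{totally decomposable} if it is isomorphic to a product
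\begin{equation}\label{eq:decomp}
(Q_1,\tau_1)\otimes\cdots\otimes(Q_m,\tau_m)\otimes(Q_0,\gamma,g)
\end{equation}
where $m\geqslant0$ and all the $Q_i$ are quaternion algebras. The next observation is well known.

\begin{lemma}\label{lem:orth}
If $\kar(F)\neq2$, then every totally decomposable $F$-algebra with quadratic pair has a decomposition \eqref{eq:decomp} in which all the $\tau_i$ are orthogonal.
\end{lemma}
\begin{proof}
The number of symplectic $\tau_i$ is even by \cite[(2.23)]{KMRT}, so we may treat them in pairs. Take two such factors, with anticommuting pure generators $i_1,j_1$ and $i_2,j_2$. Their product is also the tensor product of the quaternion subalgebra generated by $i_1,\,j_1j_2$ and the one generated by $i_1i_2,\,j_2$. Both are stable under the involution. They contain the symmetric elements $j_1j_2\notin F$ and $i_1i_2\notin F$ respectively, so the involution is orthogonal on each.
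\end{proof}

\section{Split algebras with totally decomposable quadratic pair}

The following statement removes a quaternion factor while preserving isotropy. The quadratic extension in it may be inseparable.

\begin{prop}\label{prop:transfer}
Let $\rho$ be an isotropic nonsingular quadratic form over $F$ with
\[\Ad(\rho)\simeq(Q,\tau)\otimes(C,\gamma,g),\]
where $Q$ is a quaternion division algebra and $\tau$ is orthogonal if $\kar(F)\neq2$. Then $\rho$ is a transfer of an isotropic nonsingular quadratic form $\rho'$ over a quadratic field extension $L/F$ such that $\Ad(\rho')\simeq(C,\gamma,g)_L$.
\end{prop}
\begin{proof}
Write $\rho=(V,q)$, let $b$ be its polar form, and identify $\End_F(V)$ with $Q\otimes_FC$. Let $g$ be given by $\ell\in C$. By Lemma~\ref{lem:ell} we have $q(w)=b(w,\ell w)$ for all $w\in V$.

Fix $v\in V\setminus\{0\}$ with $q(v)=0$. The linear form
\[\Sym(Q,\tau)\to F,\qquad x\mapsto b(xv,\ell v)\]
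vanishes at $1$. By \eqref{eq:three}, it therefore vanishes on a $2$-dimensional subspace $L$ containing $1$. Every element of the division algebra $Q$ satisfies a quadratic equation over $F$, so $L$ is a field. We regard $V$ as an $L$-vector space. Then $\End_L(V)$ is the centraliser of $L$ in $Q\otimes_FC$, which is $L\otimes_FC$.

Choose a nonzero $F$-linear map $s:L\to F$. As the pairing $(x,y)\mapsto s(xy)$ on $L$ is nondegenerate, for $u,w\in V$ there is a unique $b'(u,w)\in L$ with
\[s\bigl(x\,b'(u,w)\bigr)=b(xu,w)\quad\text{for all }x\in L.\]
By uniqueness, $b'$ is $L$-linear in $u$. It is symmetric because $\tau$ fixes $L$ pointwise, so that $b(xu,w)=b(xw,u)$. It is nondegenerate because $s\circ b'=b$. For $c\in C$ and $x\in L$ we have $b(xu,cw)=b(x\gamma(c)u,w)$, whence $b'(u,cw)=b'(\gamma(c)u,w)$. Thus the involution adjoint to $b'$ is $\mathrm{id}_L\otimes\gamma$.

Put $q'(w)=b'(w,\ell w)$. By Lemma~\ref{lem:ell}, $\rho'=(V,q')$ is a nonsingular quadratic form over $L$ with $\Ad(\rho')\simeq(C,\gamma,g)_L$. Since $s\circ b'=b$, we have $s_*\rho'=\rho$. Finally, by the choice of $L$,
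\[s\bigl(x\,q'(v)\bigr)=b(xv,\ell v)=0\quad\text{for all }x\in L.\]
Hence $q'(v)=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Over a field $F$ of any characteristic, a nonsingular quadratic form $\rho$ of dimension at least $2$ is similar to a Pfister form if and only if $\Ad(\rho)$ is totally decomposable.
\end{theorem}
\begin{proof}
If $\rho$ is similar to a Pfister form, then repeated use of \eqref{eq:product} shows that $\Ad(\rho)$ is totally decomposable.

Suppose that $\Ad(\rho)$ is totally decomposable, so that $\dim(\rho)=2^n$ with $n\geqslant1$. We argue by induction on $n$, for all fields at once. The case $n=1$ is clear, so let $n\geqslant2$. The hypothesis on $\rho$ persists under scalar extension. By Proposition~\ref{prop:pfister}, it therefore suffices to show that such a form, over any field $F$, is hyperbolic if it is isotropic.

Assume then that $\rho$ is isotropic. Using Lemma~\ref{lem:orth}, write
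\[\Ad(\rho)\simeq(Q,\tau)\otimes(C,\gamma,g),\]
where $Q$ is a quaternion algebra, $\tau$ is orthogonal if $\kar(F)\neq2$, and $(C,\gamma,g)$ is totally decomposable of degree $2^{n-1}$.

If $Q$ is a division algebra, let $\rho'$ be the form given by Proposition~\ref{prop:transfer}. By induction $\rho'$ is similar to a Pfister form. Being isotropic, it is hyperbolic, and so is its transfer $\rho$.

If $Q$ is split, then so is $C$. Hence $(Q,\tau)\simeq\Ad(\varphi)$ for a binary symmetric bilinear form $\varphi$, and by induction $(C,\gamma,g)\simeq\Ad(\pi)$ for a Pfister form $\pi$. By \eqref{eq:product}, $\rho$ is similar to $\varphi\otimes\pi$. If $\varphi$ is isotropic, then $\varphi\otimes\pi$ is hyperbolic. Otherwise $\varphi$ can be diagonalised, so the isotropic form $\rho$ is similar to a Pfister form, and it is again hyperbolic.
\end{proof}

\section{An explicit factorisation in characteristic two}\label{sec:two}

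In this section we assume that $\kar(F)=2$. We shall use neither Proposition~\ref{prop:pfister} nor the previous section.

Any $F$-quaternion algebra with involution $(Q,\tau)$ contains an element $e\in\Sym(Q,\tau)\setminus F$ with $e^2\in F^\times$. Indeed, by \eqref{eq:three} there is an $e\in\Sym(Q,\tau)\setminus F$ of reduced trace zero. Then $e^2=\Nrd(e)\in F$, and if $e^2=0$ we replace $e$ by $e+1$.

\begin{prop}\label{prop:two}
Let $(A,\s,f)$ be the product \eqref{eq:decomp}. For $i=1,\dots,m$ choose $e_i\in\Sym(Q_i,\tau_i)\setminus F$ with $d_i=e_i^2\in F^\times$, and set $\varphi=\qf{1,d_1}\otimes\cdots\otimes\qf{1,d_m}$. Then over every splitting field $K$ of $A$ there is a $1$-fold Pfister form $\pi$ such that
\[(A,\s,f)_K\simeq\Ad(\varphi_K\otimes\pi).\]
\end{prop}
\begin{proof}
Extending scalars, we may assume that $K=F$ and $(A,\s,f)=\Ad(\rho)$, where $\rho=(V,q)$ has dimension $2^{m+1}$ and polar form $b$. By Lemma~\ref{lem:ell} there is an $\ell\in Q_0$ with $q(w)=b(w,\ell w)$ for all $w\in V$.

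The commutative algebra $S=F[e_1,\dots,e_m]$ has the basis $e_I=\prod_{i\in I}e_i$, indexed by the subsets $I\subseteq\{1,\dots,m\}$. Each $x\in S$ is symmetric, commutes with $\ell$ and satisfies $x^2\in F$. Therefore
\begin{equation}\label{eq:similitude}
q(xw)=x^2q(w)\quad\text{for all }x\in S\text{ and }w\in V.
\end{equation}
Let $s:S\to F$ be the coefficient of $1$ in this basis. The basis is orthogonal for the bilinear form $(x,y)\mapsto s(xy)$, and $s(e_I^2)=\prod_{i\in I}d_i$. So we may identify this form with $\varphi$. Note that $s(x^2)=x^2$ for $x\in S$.

We claim that there is a $v\in V$ whose annihilator in $S$ is zero. The ideal $\mathfrak m=\{x\in S\mid x^2=0\}$ consists of the nonunits of $S$, so it contains every proper ideal. Take a nonzero element $z$ of its orthogonal complement $\mathfrak m^\perp$ with respect to $\varphi$. If $J$ is a nonzero ideal of $S$, then $J^\perp$ is a proper ideal, so $J^\perp\subseteq\mathfrak m$ and $z\in J^{\perp\perp}=J$. Hence any $v\in V$ with $zv\neq0$ proves the claim.

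Since $x\mapsto xv$ is injective on $S$ and $b$ is nondegenerate, there is a $u\in V$ with $b(xv,u)=s(x)$ for all $x\in S$. For $x,y\in S$ we then have $b(xv,yu)=b(xyv,u)=s(xy)$, and \eqref{eq:similitude} yields
\begin{equation}\label{eq:isometry}
q(xv+yu)=q(v)\,x^2+s(xy)+q(u)\,y^2.
\end{equation}
The right hand side is the quadratic form $\varphi\otimes\pi_0$ on $S\times S$, where $\pi_0$ is the nonsingular binary form $q(v)X^2+XY+q(u)Y^2$. As $\varphi\otimes\pi_0$ is nonsingular, the map $(x,y)\mapsto xv+yu$ is injective, and by dimension count it is an isometry $\varphi\otimes\pi_0\to\rho$. We take for $\pi$ a $1$-fold Pfister form similar to $\pi_0$.
\end{proof}

If all the $\tau_i$ are orthogonal, then we may take each $e_i$ to be a unit of the form $a-\tau_i(a)$ with $a\in Q_i$ (see \cite[(2.6) and (2.8)]{KMRT}). Then $d_i=\Nrd(e_i)$ represents the determinant of $\tau_i$, and $\varphi$ is by definition the Pfister invariant of $\bigotimes_{i=1}^m(Q_i,\tau_i)$ introduced in \cite{Dolphin}. Thus Proposition~\ref{prop:two} contains both \cite[(7.1)]{BD} and \cite[(7.2)]{BD}. In characteristic different from two, an $m$-fold factor defined over the base field need not exist, as the example in \cite[(7.4)]{BD} shows.

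\end{document}
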